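# Isometric immersions of warped products: codimension three, and a reduction theorem in every codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dajczer and Tojeiro classified locally the isometric immersions of warped products $L^p\times_\rho M^n$, $n\ge3$, into space forms in codimension two. Under their curvature hypothesis, we extend the classification to codimension three and to all $n\ge 2$. In arbitrary codimension $k$, we prove that an immersion whose $j$-nullities are less than $p+n-j$ is built explicitly from a core whose dimension is bounded in terms of $k$ alone.

## 1. Introduction

Throughout, $N=L^p\times_\rho M^n$ with $p\ge1$ and $n\ge2$, and $f\colon N\to\mathbb Q_c^{m}$, $m=p+n+k$, is a smooth isometric immersion with second fundamental form $\alpha$. The distributions tangent to $L$ and $M$ are $\mathcal H$ and $\mathcal V$. We write $A_\xi=\langle\alpha,\xi\rangle$, and $\alpha_U$ for the component of $\alpha$ in a normal subspace $U$. The *$j$-nullity* $\nu_j$ is the maximum of $\dim\ker\alpha_U$ over $\dim U=j$.

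Let $C$ be the curvature tensor of $N$ minus that of constant curvature $c$. The *conullity* is the codimension of the nullity space $\Gamma$ of $C$. On $L$ put
$$S=-\rho^{-1}\operatorname{Hess}\rho-c\langle\ ,\ \rangle .$$

### Known results

* Nölker [N], extending Moore [M1], proved that $f$ is a warped product of isometric immersions if and only if $\alpha(\mathcal H,\mathcal V)=0$.
* Dajczer and Tojeiro [DT] treated $k\le2$, assuming $n\ge k+1$ and $C\neq0$ everywhere. For $k=2$, locally on an open dense set, $f$ is (i) a warped product of immersions, (ii) a composition of such a hypersurface with a local isometric immersion $\mathbb Q_c^{m-1}\to\mathbb Q_c^m$, or (iii) a generalized cone over a rotational submanifold whose profile is a surface. They showed that this fails for $n=2$, and asked for an explicit example of (iii).
* Dajczer and Vlachos [DV] proved that $f$ is a warped product of immersions if $2k<p+n$ and $\nu_j<p+n-2j$ for $1\le j\le k$. They also allow several fibres.

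To my knowledge, these are the best local results available.

Here a *generalized cone* over a submanifold of an umbilical $\mathbb Q_{\tilde c}\subset\mathbb Q_c^m$ is the union of the totally geodesic submanifolds normal to $\mathbb Q_{\tilde c}$ through its points. Cylinders count as rotational submanifolds.

### Tubes

Fix $w\ne0$ in Lorentz space $\mathbb L^{m+2}$ with $\langle w,w\rangle=-c$. Regard $\mathbb Q_c^m$ as a component of $\{z:\langle z,z\rangle=0,\ \langle z,w\rangle=1\}$.

Let $f_0\colon L_0\times_{\rho_0}M_0\to\mathbb Q_c^m$ be an isometric immersion, and put $\varphi(u,v)=f_0(u,v)/\rho_0(u)$. Define
$$\mathcal W_u=\operatorname{span}\{\partial_u^J\partial_{v_i}\varphi(u,v): |J|\le2,\ v\in M_0\},$$
$$\mathcal W^v=\mathbb Rw+\operatorname{span}\{\partial_v^J\partial_{u_i}\varphi(u,v): |J|\le2,\ u\in L_0\}.$$
Take submersions $u\colon L\to L_0$, $v\colon M\to M_0$ and maps $\lambda\colon L\to\mathbb L^{m+2}$, $\mu\colon M\to\mathbb L^{m+2}$ such that $\varphi+\lambda$ and $\varphi+\mu$ are null, and
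$$\lambda(y)\perp\mathcal W_{u(y)},\qquad \mu(x)\perp\mathcal W^{v(x)},\qquad\lambda(y)\perp\mu(x)$$
for all $y,x$. Put $1/\rho=1/\rho_0(u)+\langle\lambda,w\rangle$ and
$$f(y,x)=\rho(y)\big[\varphi(u(y),v(x))+\lambda(y)+\mu(x)\big].$$
Where $\rho>0$ and $f$ is an immersion, we call $f$ a **tube with core $f_0$**, of *type* $(\dim L_0,\dim M_0)$. Every tube induces a warped product metric with warping function $\rho$ (Proposition 6). The tubes of type $(0,0)$ are Nölker's warped products.

### New results

**Theorem 1.** *Let $k\le3$ and $n\ge2$, and assume that $N$ has no points of constant curvature $c$. Then each point of an open dense subset has a product neighbourhood on which $f=H\circ g$. Here $g$ is an isometric immersion into $\mathbb Q_c^{p+n+l}$ with $1\le l\le k$, $H$ is an isometric immersion of an open subset of $\mathbb Q_c^{p+n+l}$ into $\mathbb Q_c^m$, and one of the following holds.*

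**(a)** *$g$ is a warped product of isometric immersions.*

**(b)** *$g$ is a tube of one of these types:*

| | any $n$ | only if $n=2$ | only if $n=3$ |
|---|---|---|---|
| $l=2$ | $(1,1)$ | $(1,2)$ | |
| $l=3$ | $(1,1),\ (1,2),\ (2,1)$ | $(2,2)$ | $(1,3)$ |

**(c)** *$l=3$, $S=0$ and the conullity is two. Moreover, $g$ is either a generalized cone over a three-dimensional submanifold, or ruled by totally geodesic submanifolds of the ambient space of dimension $p+n-2$.*

*In case* (b), *suppose that $l=2$, or that $l=3$, $n\ge3$, $S\ne0$ and the type is not $(1,1)$. Then $L=L_1\times_{\rho_1}L_0$, $M=M_0\times_{\rho_2}M_1$ and $\rho=\rho_1\rho_0$, where $L_1$ or $M_1$ may be a point. Furthermore, $g$ is a generalized cone over a rotational submanifold whose profile is an isometric immersion of $L_0\times_{\rho_0}M_0$ in codimension $l$. If $l=2$ and $p\geq 2$, then $L$ has constant curvature $c$.*

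For $k=2$ and $n\ge3$ this is the main theorem of [DT]. The case $k=n=2$ and all cases with $k=3$ are new. As in [DT], the low-dimensional cores are part of the data. We do not parametrize the ruled immersions in (c).

Call a normal subspace $U$ of dimension $j\ge1$ a *degenerate block* if $\ker\alpha_U$ has codimension $j$ and some $A_\xi$, $\xi\in U$, is semidefinite of rank $j$.

**Theorem 2.** *Let $k$ be arbitrary and $n\ge2$. If $f$ has no degenerate blocks, then locally on an open dense subset $f$ is a tube with*
$$\dim L_0,\ \dim M_0\le \tfrac4{27}(k+1)^3 .$$
*In particular, this holds if $\nu_j<p+n-j$ for $1\le j\le k$, and it holds for every minimal $f$.*

Thus Theorem 2 covers the range between $p+n-2j$ and $p+n-j$ that [DV] leaves open. In Section 6 we show that nontrivial cores occur in this range, and that $\nu_j\le p+n-j$ does not suffice. We also give the example requested in [DT]. The cubic bound is not claimed to be optimal.

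## 2. Structure equations

It suffices to find, in every nonempty open set, an open subset on which the conclusions hold. We therefore shrink $N$ freely. In particular, all tensors considered have constant rank and all frames are smooth.

The letters $X,Y$ denote horizontal vectors and $V,W$ vertical ones. The metric on $\mathcal V$ is $I$. With $\eta=-\operatorname{grad}\log\rho$, we have $\nabla_XV=\nabla_VX=-\langle X,\eta\rangle V$ for lifts, and $(\nabla_VW)_{\mathcal H}=\langle V,W\rangle\eta$. Put $\Delta=\ker\alpha$.

### Linear algebra

For a symmetric bilinear map $\beta$ into a Euclidean space, set
$$C_\beta(Z_1,Z_2,Z_3,Z_4)=\langle\beta(Z_1,Z_4),\beta(Z_2,Z_3)\rangle-\langle\beta(Z_1,Z_3),\beta(Z_2,Z_4)\rangle .$$
The Gauss equation is $C=C_\alpha$. The curvature formulas for warped products give
$$\begin{gathered}C(X,Y,V,X')=C(X,Y,V,W)=C(X,V',V,W)=0,\\ C(X,V,W,Y)=S(X,Y)\langle V,W\rangle.\end{gathered}\tag{1}$$
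Hence $\Gamma=(\Gamma\cap\mathcal H)\oplus(\Gamma\cap\mathcal V)$. If $S\ne0$, then $\Gamma\subset\ker S\subset\mathcal H$, and the conullity is at least $n+1\ge3$.

A bilinear map $\gamma$ into a Euclidean space is *flat* if $\langle\gamma_x y,\gamma_{x'}y'\rangle=\langle\gamma_x y',\gamma_{x'}y\rangle$, where $\gamma_x=\gamma(x,\cdot)$. The following facts go back to Cartan, Chern–Kuiper [CK] and Moore [M2].

**Lemma 3.**

(a) *If $\gamma$ is flat and $\gamma_x$ has maximal rank, then $\ker\gamma_x=\bigcap_{x'}\ker\gamma_{x'}$.*

(b) *If $\gamma$ is flat, its target has dimension two, and its left and right kernels have codimension two, then $\gamma=\sum_{i=1}^2(a_i\otimes b_i)\xi_i$. Here the $\xi_i$ are orthonormal, and the pairs $a_1,a_2$ and $b_1,b_2$ are independent.*

(c) *Let $e$ lie in the nullity of $C_\beta$, and let $U=\operatorname{im}\beta(e,\cdot)$. Then $\ker\beta_U=\ker\beta(e,\cdot)$ and $\langle\beta(e,e),\beta(Z,Z)\rangle=|\beta(e,Z)|^2$. If $\dim U\le2$, then $\beta_U$ is flat.*

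*Proof.* (a) By maximality, $\gamma_{x'}(\ker\gamma_x)\subset\operatorname{im}\gamma_x$. By flatness, these two spaces are orthogonal.

(b) Pass to the quotients by the kernels, and take a basis $x,x'$ with $\gamma_x$ invertible. Then $\gamma_{x'}\gamma_x^{-1}$ is symmetric. Use its eigenbasis.

(c) The first two claims follow from $\langle\beta(Z,Z'),\beta(e,Z'')\rangle=\langle\beta(e,Z),\beta(Z',Z'')\rangle$. If $U\ne0$, then $e\notin\ker\beta_U$, while $e$ lies in the nullity of $C_{\beta_U}$. For $\dim U\le2$ that nullity therefore has codimension at most one, so $C_{\beta_U}=0$. ∎

### The mixed part of $\alpha$

Let $\Omega=\operatorname{span}\alpha(\mathcal H,\mathcal V)$, let $s=\dim\Omega$, and let $P$ be the orthogonal complement of $\Omega$ in the normal bundle. We write $\mathcal J$ for either of $\mathcal H,\mathcal V$, and $\mathcal J'$ for the other. Put
$$D_{\mathcal J}=\{T\in\mathcal J:\alpha(T,\mathcal J')=0\},\qquad E_{\mathcal J}=\mathcal J\ominus D_{\mathcal J},\qquad D=D_{\mathcal H}\oplus D_{\mathcal V},$$
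and $r=\dim E_{\mathcal H}$, $r'=\dim E_{\mathcal V}$. By (1), $\alpha|_{\mathcal H\times\mathcal V}$ is flat. As in [DV], Lemma 3(a) and (1) give
$$r,r'\le s\le rr',\qquad D\subset\ker\alpha_\Omega .$$

The tensor $C_\Omega:=C_{\alpha_\Omega}$ satisfies the first line of (1). Put $\Xi(X,Y;V,W)=C_\Omega(X,V,W,Y)$, and let $\mathcal A,\mathcal B$ be the restrictions of $\alpha_P$ to $\mathcal H$ and $\mathcal V$. Then
$$\langle\mathcal A(X,Y),\mathcal B(V,W)\rangle+\Xi(X,Y;V,W)=S(X,Y)\langle V,W\rangle.\tag{2}$$

For $Z\in\mathcal J'$ and a section $T$ of $\mathcal J$, put $\partial_ZT=(\nabla_ZT)_{\mathcal J}$. This partial connection is flat and metric. A subbundle of $\mathcal J$ is *basic*, meaning lifted from the corresponding factor, exactly when it is $\partial$-parallel. We extend $\partial$ to $P$-valued tensors using the induced connection $\nabla^P$.

Define $\phi_Z\colon\Omega\to P$ by $\phi_Z\xi=(\nabla^\perp_Z\xi)_P$. The $P$-components of the Codazzi equation give
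$$(\partial_V\mathcal A)(X,Y)=\phi_X\alpha(V,Y)-\phi_V\alpha_\Omega(X,Y),\tag{3}$$
$$\begin{aligned}(\partial_X\mathcal B)(V,W)={}&\phi_V\alpha(X,W)-\phi_X\alpha_\Omega(V,W)\\&+\langle X,\eta\rangle\mathcal B(V,W)-\langle V,W\rangle\mathcal A(X,\eta).\end{aligned}\tag{4}$$
Symmetry in $X,Y$ and in $V,W$ shows that $\phi_T=0$ for $T\in D$.

For a section $T$ of $D$, the $\Omega$-component of $(\nabla_Z\alpha)(T,Z')=(\nabla_{Z'}\alpha)(T,Z)$ says that
$$\alpha_\Omega(\nabla_ZT,Z')-\phi_{Z'}^t\alpha(T,Z)\quad\text{is symmetric in }Z,Z'.\tag{5}$$
In particular,
$$\phi_Z^t\alpha(T,T')=\alpha_\Omega(\nabla_{T'}T,Z)\qquad(T,T'\in D),\tag{6}$$
$$\alpha(\partial_ZT,Z')=\alpha(\partial_{Z'}T,Z)\qquad(T\in D_{\mathcal J},\ Z,Z'\in\mathcal J').\tag{7}$$
If $E_{\mathcal J}=\mathbb Re$, then $\alpha(e,\cdot)|_{\mathcal J'}$ has rank $s$. So (7) gives
$$\dim E_{\mathcal J}=1\text{ and } s\ge2\quad\Longrightarrow\quad D_{\mathcal J}\text{ is basic}.\tag{8}$$

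The next lemma controls the failure of $D_{\mathcal J}$ to be basic. For $F\subset D_{\mathcal J}$, let $\Pi(F)\subset P$ be the span of the vectors $\alpha(T,T')$ with $T,T'\in F$. When $\mathcal J=\mathcal V$, only *orthogonal* pairs $T,T'$ are used.

**Lemma 4.** *Let $\Pi\subset\Pi(D_{\mathcal J})$ be a subbundle that is $\nabla^P$-parallel along $\mathcal J'$. Let $\zeta$ be a section of $P$, with $\zeta=0$ if $\mathcal J=\mathcal H$, and put $\beta=\alpha_P-\langle\ ,\ \rangle\zeta$. Let $T$ be a nowhere zero section of $D_{\mathcal J}$ with $\beta(T,\mathcal J)\subset\Pi$. Then for $Z_0\in\mathcal J'$, the vector $e=\partial_{Z_0}T$ satisfies $\beta(e,\mathcal J)\subset\Pi$ and lies in the nullity of $C_\Omega$.*

*Proof.* Let $Z\perp T$ be a section of $\mathcal J$. By (3) or (4), $(\partial_{Z_0}\alpha_P)(T,Z)\in\Pi$. Differentiating $\alpha_P(T,Z)\in\Pi$ therefore gives $\beta(e,Z)\in\Pi$. Also $\beta(e,T)\in\Pi$ by hypothesis. This proves the first claim.

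By (6), there is a linear map $\pi\colon\Pi\to\mathcal J$ with $\phi_Z^t\epsilon=\alpha_\Omega(\pi\epsilon,Z)$. For $Z\perp D_{\mathcal J}$ put
$$\tau Z=\nabla_ZT+\langle T,\eta\rangle Z-\pi\alpha(T,Z).$$
Then $\tau$ takes values in $\mathcal J$ and $\tau Z_0=e$. By (5), $\alpha_\Omega(\tau Z,Z')$ is symmetric. For $Z_1,Z_2,Z_3\in E_{\mathcal J}$, equation (1) gives
$$\begin{aligned}\langle\alpha_\Omega(e,Z_1),\alpha_\Omega(Z_2,Z_3)\rangle&=\langle\alpha(Z_0,\tau Z_1),\alpha(Z_2,Z_3)\rangle\\&=\langle\alpha(Z_0,Z_3),\alpha_\Omega(\tau Z_1,Z_2)\rangle .\end{aligned}$$
This is symmetric in $Z_1,Z_2$, so $C_\Omega(e,\mathcal J,\mathcal J,\mathcal J)=0$. It remains to show that $e$ annihilates $\Xi$.

Suppose $\mathcal J=\mathcal V$. Putting vectors of $D_{\mathcal V}$ in (2) shows that $\mathcal A\perp\Pi$ and $\langle\mathcal A,\zeta\rangle=S$. Then (2) and the first claim give $\Xi(X,Y;e,W)=0$.

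Suppose $\mathcal J=\mathcal H$. By (2), $\mathcal B(V,W)\perp\Pi$ whenever $V\perp W$. Since $\mathcal A(\tau V_0,Y)\in\Pi$, it follows that $\Xi(\tau V_0,Y;V,W)=t(V_0,Y)\langle V,W\rangle$ for some bilinear $t$. On the other hand,
$$\Xi(\tau V_0,Y;V,W)=\langle\alpha(V_0,\tau Y),\alpha(V,W)\rangle-\langle\alpha(\tau V_0,V),\alpha(Y,W)\rangle$$
for $Y\in E_{\mathcal H}$, and this is symmetric in $V_0,V$. As $n\ge2$, we get $t=0$. ∎

### Compositions

We call $f$ a *composition* if $f=H\circ g$, with $H$ and $g$ isometric immersions as in Theorem 1 and $0\le l<k$. The following criterion is a variant of those in [DT1] and [DF].

**Lemma 5.** *Let $\xi_1,\dots,\xi_j$ be orthonormal normal fields spanning $U$, with $A_{\xi_i}=\pm\theta_i^2$ for independent one-forms $\theta_i$. If $\nabla_Z^\perp\xi_i\in U$ for all $Z\in\ker\theta_i$ and all $i$, then $f$ is locally a composition.*

*Proof.* Here we view $\mathbb Q_c^m$ as $\mathbb R^m$ or as a central quadric. Modulo $U$ we have $d\xi_i\equiv\theta_i\otimes e_i$, where $e_i\perp U$ has tangent part $\mp\theta_i^\sharp$. Let $\Lambda\subset f^*T\mathbb Q_c^m$ be the orthogonal complement of all the $\xi_i$ and $e_i$. A complement $\Lambda'$ of $\Lambda\cap f_*TN$ in $\Lambda$ has rank $k-j$.

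The map $H(\lambda)=\sqrt{1-c|\lambda|^2}\,f+\lambda$ is an immersion near the zero section of $\Lambda'$, and it extends $f$. Since $\langle d\lambda,\xi_i\rangle=-\langle\lambda,d\xi_i\rangle=0$, its normal space is $U$. Its shape operators in the directions $\xi_i$ have rank at most one. So it induces a metric of constant curvature $c$. ∎

We also note that if $A_\xi=\pm\theta^2$, then the Codazzi equation implies that
$$\langle\nabla^\perp_{Z_1}\xi,\alpha(Z_2,Z_3)\rangle\quad\text{is totally symmetric on }\ker\theta.\tag{9}$$

## 3. Recognizing tubes

The map $\hat f=f/\rho$ immerses the Riemannian product $(L,\rho^{-2}g_L)\times M$ isometrically in the light cone, a standard device in conformal geometry (cf. [T]). For lifts $X,V$,
$$XV\hat f=\rho^{-1}\alpha(X,V).\tag{10}$$

**Proposition 6.** *A tube induces a warped product metric with warping function $\rho$, and satisfies $\ker du\subset D_{\mathcal H}$ and $\ker dv\subset D_{\mathcal V}$.*

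*Conversely, suppose that $D_{\mathcal H}$ and $D_{\mathcal V}$ contain basic subbundles of codimensions $d_1$ in $\mathcal H$ and $d_2$ in $\mathcal V$. Then, after shrinking, $f$ is a tube with $\dim L_0\le d_1$ and $\dim M_0\le d_2$. If $D_{\mathcal H}$ and $D_{\mathcal V}$ are themselves basic, $f$ is a tube of type $(r,r')$.*

*Proof.* For a tube, differentiating the orthogonality conditions gives
$$d\lambda\perp\partial_v\varphi,\ \partial_u\partial_v\varphi;\qquad d\mu\perp\partial_u\varphi,\ \partial_u\partial_v\varphi;\qquad d\lambda\perp d\mu .$$
The map $\hat f=\varphi+\lambda+\mu$ is null, and $\langle\hat f,w\rangle=1/\rho$. Since $\varphi$ induces a product metric, we get $X\hat f\perp V\hat f$ and $XV\hat f=XV\varphi\perp d\hat f$. So $\hat f$ induces a product metric, and $f=\rho\hat f$ a warped one. The inclusions follow from (10).

For the converse, (10) shows that $D_{\mathcal H}$ and $D_{\mathcal V}$ are involutive. So we may replace the given subbundles by their involutive closures. Choose coordinates $(u,u')$ on $L$ and $(v,v')$ on $M$ in which they are spanned by $\partial_{u'}$ and $\partial_{v'}$. By (10),
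$$\hat f=\varphi(u,v)+\lambda(u,u')+\mu(v,v'),\qquad\lambda(u,0)=\mu(v,0)=0 .$$
Both $\varphi+\lambda$ and $\varphi+\mu$ are values of $\hat f$, hence null.

For $T=\partial_{u'}$, the vector $T\lambda=T\hat f$ is orthogonal to $V\hat f$ and to $XV\hat f$. Moreover,
$$\langle T\hat f,YXV\hat f\rangle=-\rho^{-2}\langle\alpha(T,Y),\alpha(X,V)\rangle=0 .$$
Integrating in $u'$ gives $\lambda\perp\mathcal W_u$. The same argument, together with $\langle\hat f,w\rangle=1/\rho$, gives $\mu\perp\mathcal W^v$. Finally, integrating $\langle\partial_{u'}\lambda,\partial_{v'}\mu\rangle=0$ gives $\lambda\perp\mu$. ∎

A distribution is *spherical* if it is umbilical and its mean curvature vector is parallel along the leaves. Hiepko's theorem [Hi] says that a totally geodesic distribution with spherical orthogonal complement locally defines a warped product. We also use the following standard fact.

**Cone criterion.** *Let $\Delta'\subset\Delta$ be totally geodesic, with umbilical orthogonal complement of rank at least two. Then this complement is spherical, and $f$ is locally a generalized cone over one of its leaves.*

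Indeed, along such a leaf, $f_*\Delta'$ is a parallel umbilical normal subbundle. By a result of Yau, stated in [DT, §2], the leaf lies in a spherical submanifold $\mathbb Q_{\tilde c}$ having that normal bundle. The leaves of $\Delta'$ are totally geodesic in $\mathbb Q_c^m$, which gives the claim.

**Proposition 7.** *Suppose that $s>0$, that $D_{\mathcal H}$ and $D_{\mathcal V}$ are basic, that $D_{\mathcal H}\subset\Delta$, and that the values of $\mathcal A$ span $P$. Then locally $L=L_1\times_{\rho_1}L_0$, $M=M_0\times_{\rho_2}M_1$ and $\rho=\rho_1\rho_0$, with $TL_1=D_{\mathcal H}$ and $TM_1=D_{\mathcal V}$. Moreover, $f$ is a generalized cone over a rotational submanifold with profile $L_0\times_{\rho_0}M_0$.*

*Proof.* If $D_{\mathcal V}\neq0$, then (2) gives $\alpha(T,\cdot)=\langle T,\cdot\rangle\zeta$ for $T\in D_{\mathcal V}$, where $\zeta\in P$ is determined by $\langle\mathcal A,\zeta\rangle=S$. By (3) and $\phi_T=0$, we have $\nabla_T^\perp\zeta=0$.

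On either side, consider the map $\tau$ from Lemma 4 with $\Pi=0$. As $D_{\mathcal J}$ is basic, $\alpha(\tau Z,Z')=\alpha_\Omega(\tau Z',Z)=0$ for $Z'\in\mathcal J'$. So $\tau$ takes values in $D_{\mathcal J}$. Hence $D_{\mathcal V}^\perp$ is totally geodesic, and $D_{\mathcal H}^\perp$ is umbilical with mean curvature the $D_{\mathcal H}$-component of $\eta$. By (6), $D_{\mathcal H}$ is totally geodesic, and $D_{\mathcal V}$ is umbilical with mean curvature $\eta'\in\eta+E_{\mathcal V}$.

We check that $D_{\mathcal V}$ is spherical. The space $\Omega$ is constant along $D$ in the ambient vector space, and hence so is $\Omega+d\Omega$. By (6), $h=f_*\eta'+\zeta$ is orthogonal to $\Omega+d\Omega$. So the same holds for
$$dh(T)=f_*(\nabla_T\eta'-|\zeta|^2T),\qquad T\in D_{\mathcal V}.$$
Thus the vertical vector $\nabla_T\eta'$ lies in $\ker\alpha_\Omega$, hence in $D_{\mathcal V}$. The leaves of $D_{\mathcal V}$ are therefore spherical both in $N$ and in $\mathbb Q_c^m$.

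The cone criterion applies to $D_{\mathcal H}$, and Hiepko's theorem splits $L$ and $M$. Comparing mean curvatures shows that $\rho/\rho_1$ is constant along $L_1$. Finally, apply Nölker's theorem to the leaf $(L_0\times_{\rho_0}M_0)\times_{\rho_0\rho_2}M_1$. Since $M_1$ is mapped onto an open part of a spherical submanifold, this leaf is rotational. ∎

## 4. Proof of Theorem 2

Fix $\mathcal J$. Put $D^{-1}=\mathcal J$, $D^0=D_{\mathcal J}$, and
$$D^{j+1}=\{T\in D^j:\partial_ZT\in D^j\text{ for all }Z\in\mathcal J'\}\qquad(j\ge0).$$
The condition is tensorial in $T$. By Lemma 3(a), choose a section $Z_0$ of $\mathcal J'$ with $\ker\alpha(Z_0,\cdot)|_{\mathcal J}=D^0$.

We claim that the single condition $\partial_{Z_0}T\in D^j$ defines $D^{j+1}$. For $j=0$ this follows from (7). For $j\ge1$, let $T$ be a section of $D^j$ satisfying the condition. Then $\partial_ZT$ is a section of $D^{j-1}$, and
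$$\partial_{Z_0}\partial_ZT=\partial_Z\partial_{Z_0}T+\partial_{[Z_0,Z]}T\in D^{j-1}.$$
By induction $\partial_ZT\in D^j$, which proves the claim.

Consequently $\partial_{Z_0}$ induces injections $D^j/D^{j+1}\to D^{j-1}/D^j$. So $D^j$ has codimension at most $(j+1)s$ in $\mathcal J$.

The bundles $\Pi(D^j)$ decrease and have rank at most $k-s$. Choose $j\le k-s$ with $\Pi(D^j)=\Pi(D^{j+1})=:\Pi$. There is a section $\zeta$ of $P$, zero if $\mathcal J=\mathcal H$, such that $\beta=\alpha_P-\langle\ ,\ \rangle\zeta$ maps $D^j\times D^j$ into $\Pi$.

Let $T,T'$ be sections of $D^{j+1}$, orthogonal if $\mathcal J=\mathcal V$. For $Z\in\mathcal J'$, equation (3) or (4) gives, modulo $\Pi$,
$$\nabla^P_Z\alpha(T,T')\equiv\alpha(\partial_ZT,T')+\alpha(T,\partial_ZT')\equiv Z\langle T,T'\rangle\,\zeta=0 .$$
So $\Pi$ is parallel along $\mathcal J'$.

Let $F=\{T\in D_{\mathcal J}:\beta(T,\mathcal J)\subset\Pi\}$. Inside $D^j$, membership in $F$ imposes at most $(k-s)(j+1)s$ linear conditions. So the codimension of $F$ in $\mathcal J$ is at most
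$$s(k-s+1)^2\le\tfrac4{27}(k+1)^3 .$$

Let $T$ be a nowhere zero section of $F$, and let $e=\partial_ZT$. By Lemma 4, $\beta(e,\mathcal J)\subset\Pi$ and $e$ lies in the nullity of $C_\Omega$. If $\alpha_\Omega(e,\cdot)\ne0$, its image is a degenerate block by Lemma 3(c). Hence $e\in D_{\mathcal J}$, and so $e\in F$. Thus $F$ is basic. Doing this on both sides and applying Proposition 6 proves the main statement.

A degenerate block of dimension $j$ forces $\nu_j\ge p+n-j$ and gives a shape operator with nonzero trace. This proves the last statement. ∎

## 5. Proof of Theorem 1

Factoring out compositions repeatedly, we may assume that $f$ is a composition on no open set, so that $g=f$ and $l=k$. The codimension cannot drop to zero, because $C\ne0$. If $s=0$, Nölker's theorem gives (a). There remain the cases $s=1$, $s=k\ge2$, and $(s,k)=(2,3)$.

### 5.1. The case $s=1$

Let the unit field $\xi$ span $\Omega$. There are nonzero one-forms $a$ on $\mathcal H$ and $b$ on $\mathcal V$, extended by zero, with
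$$A_\xi=\sigma a^2+2ab+\sigma'b^2,\qquad\nabla^\perp\xi=a\otimes\epsilon_1+b\otimes\epsilon_2 .$$
Here $2ab=a\otimes b+b\otimes a$. Thus $\Xi=(\sigma\sigma'-1)a^2\otimes b^2$. Consider the spaces of quadratic forms
$$\mathcal S=\{\langle\mathcal A,\epsilon\rangle:\epsilon\in P\},\qquad\mathcal T=\{\langle\mathcal B,\epsilon\rangle:\epsilon\in P\}+\mathbb RI .$$

*We claim that $a^2\in\mathcal S$ and $b^2\in\mathcal T$.* Suppose that one of these fails. Since $b^2\notin\mathbb RI$, equation (2) gives $\sigma\sigma'=1$. With $\theta=\sigma a+b$ and $\nu=\epsilon_1-\sigma\epsilon_2$, we have
$$A_\xi=\sigma'\theta^2,\qquad\nabla^\perp\xi=a\otimes\nu+\theta\otimes\epsilon_2 .$$
By (9), $A_\nu(D,\ker\theta)=0$. Now $\ker\theta$ projects onto both $\mathcal H$ and $\mathcal V$, and $A_\nu(\mathcal H,\mathcal V)=0$. So $A_\nu$ is a linear combination of $a^2$ and $b^2$.

If $a^2\notin\mathcal S$, then $\langle\mathcal A,\nu\rangle=0$. Differentiating and using (3) gives $b(V)|\nu|^2a^2\in\mathcal S$.

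If $b^2\notin\mathcal T$, then $\langle\mathcal B,\nu\rangle=0$. Differentiating and using (4) gives $\sigma'a(X)|\nu|^2b^2\in\mathcal T$.

In either case $\nu=0$, and $f$ is a composition by Lemma 5. This contradiction proves the claim. In particular $k\ge2$.

By the claim, (3) and (4) show that $\mathcal S$ and $\mathcal T$ are $\partial$-parallel. The squares of three pairwise nonproportional linear forms are independent, and $\dim\mathcal S\le2$. Hence the line $\mathbb Ra$ is constant along $M$, so $D_{\mathcal H}$ is basic.

If $D_{\mathcal V}$ is also basic, $f$ is a tube of type $(1,1)$. Otherwise $\mathcal T$ contains infinitely many nonproportional squares. As $\dim\mathcal T\le k$, we get $k=3$, and any three of these squares span $\mathcal T$. The three linear forms must be dependent, since the span of the squares of three independent forms contains only three lines of squares. So they span a plane, and $I\in\mathcal T$ forces $n=2$. Taking $M_0=M$, we obtain a tube of type $(1,2)$.

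If $k=2$, then $\mathcal S=\mathbb Ra^2$. So $D_{\mathcal H}\subset\Delta$, and Proposition 7 applies.

### 5.2. The case $s=k\ge2$

The next lemma is purely algebraic. Its notation refers to $\beta$ in place of $\alpha$.

**Lemma 8.** *Suppose that $C_\beta$ satisfies (1) for some $S$, and that $\beta(\mathcal H,\mathcal V)$ spans the target $\Omega$ of $\beta$, where $1\le s\le3$.*

(i) *If $S=0$, then $\operatorname{codim}\Gamma<\operatorname{codim}\Delta\le s$. In particular, $\beta$ is flat if $s\le2$.*

(ii) *If $S\ne0$, then $D_{\mathcal V}=0$, and $(s;r,n)$ is $(2;1,2)$, $(3;1,3)$ or $(3;2,2)$.*

*Proof.* (i) There are $X,V$ with $\beta(X,\mathcal V)+\beta(\mathcal H,V)=\Omega$. If $\max(r,r')=s$, this follows from Lemma 3(a). Otherwise $r=r'=2$ and $s=3$. Then, for generic $X,V$, the hyperplane $X\otimes E_{\mathcal V}+E_{\mathcal H}\otimes V$ is complementary to the one-dimensional kernel of $E_{\mathcal H}\otimes E_{\mathcal V}\to\Omega$.

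As $S=0$, the tensor $C_\beta$ vanishes whenever it has both a horizontal and a vertical argument. So $\beta$ is flat on $\operatorname{span}\{X,V\}\times TN$, and $K=\ker\beta(X,\cdot)\cap\ker\beta(V,\cdot)$ has codimension at most $s$. For the same reason, $\beta(K,\cdot)$ is orthogonal to $\beta(X,\mathcal V)$ and to $\beta(\mathcal H,V)$. Hence $K=\Delta$.

Since $r+r'>s$, the space $\Delta$ contains a nonzero vector of $E_{\mathcal H}\oplus E_{\mathcal V}$. A nonzero component of that vector lies in $\Gamma\setminus\Delta$.

(ii) Here $\Delta\subset\Gamma\subset\mathcal H$, so $D_{\mathcal V}=0$ and $2\le n=r'\le s$.

Suppose $r=s$. Choose $V$ with $\beta(V,\mathcal H)=\Omega$, a nonzero $W\perp V$, and $Y$ with $\beta(V,Y+W)=0$. By (1), $C_\beta(Y+W,X,V,\cdot)=0$ for all $X$. So $Y+W\in\Delta$, a contradiction.

Suppose $n=s$ and $r\ge2$. Choose $X$ with $\beta(X,\mathcal V)=\Omega$, a nonzero $Y\in E_{\mathcal H}$ with $S(X,Y)=0$, and $W$ with $\beta(X,Y+W)=0$. Then $C_\beta(Y+W,V,X,\cdot)=0$ for all $V$, so $Y+W\in\Delta$. Thus $W=0$ and $Y\in D_{\mathcal H}$, again a contradiction.

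Only the listed triples remain. ∎

If $s=k=2$, then $S\ne0$ because $C\ne0$, and so $(r,n)=(1,2)$. By (8), $D_{\mathcal H}$ is basic, and Propositions 6 and 7 apply. Here, as in §5.1 for $k=2$, $D_{\mathcal H}\subset\Delta$ has codimension one in $\mathcal H$. So $L$ has constant curvature $c$ if $p\ge2$.

Now let $s=k=3$.

**Suppose $S\ne0$.** The bundle $\Gamma\subset\mathcal H$ is determined by $S$ and the curvature of $L$, so it is basic. If $\Gamma=D_{\mathcal H}$, then $f$ is a tube of type $(r,n)$, which is $(1,3)$ or $(2,2)$.

Otherwise take a section $e$ of $\Gamma$ with $U=\operatorname{im}\alpha(e,\cdot)\ne0$. The conullity is at least three, so Lemma 3(c) excludes $\dim U=3$. Hence $\alpha_U$ is flat, and $\alpha'=\alpha_{U^\perp}$ satisfies $C_{\alpha'}=C$. By Lemma 8(ii), $\dim U^\perp=2$. So $U=\mathbb R\xi$ with $A_\xi=\pm\theta^2$, $\theta(e)\ne0$ and $e\in\ker\alpha'$.

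Let $U'$ be the image of $\ker\theta$ under $Z\mapsto\nabla_Z^\perp\xi$. By (9), $\ker\alpha_{U'}$ has codimension at most $\dim U'$. If $\dim U'=2$, the conullity is at most two, which is false. If $\dim U'=1$, the remaining one-dimensional component of $\alpha'$ has curvature tensor $C$, contradicting Lemma 8(ii). So $U'=0$, and $f$ is a composition by Lemma 5. This is excluded.

**Suppose $S=0$.** By Lemma 8(i), $\operatorname{codim}\Gamma=2$ and $\operatorname{codim}\Delta=3$. The plane $\Gamma^\perp$ lies in $\mathcal H$ or in $\mathcal V$, since mixed curvatures vanish. So the other side $\mathcal J$ lies in $\Gamma$, and $E_{\mathcal J}$ injects into $\Gamma/\Delta$. Thus $E_{\mathcal J}=\mathbb Re$, and $\alpha(e,\cdot)\colon TN/\Delta\to\Omega$ is an isomorphism.

For a section $T$ of $\Delta$, let $\tau$ be the endomorphism $Z\mapsto\nabla_ZT$ of $TN/\Delta$. By the Codazzi equation, $\alpha(\tau Z,Z')$ is symmetric. The form $\langle\alpha(e,e),\alpha\rangle$ is positive definite on $TN/\Delta$ by Lemma 3(c), so $\tau$ is diagonalizable.

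Suppose that $\tau$ is not scalar. Then $TN/\Delta=F_1\oplus F_2$ with $\dim F_i=i$ and $\alpha(F_1,F_2)=0$. Since $e\in\Gamma$, we have $\alpha(e,F_i)\perp\alpha(F_j,\cdot)$ for $i\ne j$. So $C$ is supported on the plane $F_2$. The $F_2$-component of $e$ is nonzero and lies in the nullity of $C$. Hence $C=0$, a contradiction.

So every $\tau$ is scalar, which means that $\Delta^\perp$ is umbilical. The cone criterion gives (c).

### 5.3. The case $s=2$, $k=3$, $\Xi=0$

In this subsection and the next, let the unit field $\epsilon$ span $P$. Write $A=A_\epsilon$, with restrictions $A_{\mathcal H}$ and $A_{\mathcal V}$. Equation (2) reads
$$A_{\mathcal H}\otimes A_{\mathcal V}+\Xi=S\otimes I.\tag{11}$$

Assume $\Xi=0$. By Lemmas 8(i) and 3(b), $\alpha_\Omega=\theta_1^2\xi_1+\theta_2^2\xi_2$ with $\xi_1,\xi_2$ orthonormal and $\theta_1,\theta_2$ independent. Neither $\theta_i$ vanishes on $\mathcal H$ or on $\mathcal V$. Their restrictions to $\mathcal J$ are independent exactly when $\dim E_{\mathcal J}=2$. Also $C=C_A$, so $\operatorname{rank}A\ge2$ and $\Gamma=\ker A$.

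Put
$$\mathcal N=\ker\theta_1\cap\ker\theta_2,\qquad\phi_i=\langle\nabla^\perp\xi_i,\epsilon\rangle,\qquad\chi_i=\phi_i\wedge\theta_i .$$
By Lemma 5 we may assume $\chi_1\ne0$. Since $\theta_1$ is nonzero on both sides, $\chi_1(\mathcal H,\mathcal V)\ne0$. Applying (9) to $\xi_i$ with $Z_3\in\mathcal N$ gives
$$\chi_i\ne0\quad\Longrightarrow\quad A(Z,\cdot)\in\operatorname{span}\{\phi_i,\theta_i\}\ \text{ for all }Z\in\mathcal N.\tag{12}$$
In particular $A(\mathcal N,D)=0$. By (11), either $A_{\mathcal H}=0$ or $A_{\mathcal V}=zI$ for a function $z$.

**Suppose $A_{\mathcal V}=zI$ and $r'=2$.** Then (4) becomes
$$\sum_i\chi_i(X,V)\theta_i(W)=\kappa(X)\langle V,W\rangle,\qquad\kappa(X)=z\langle X,\eta\rangle-X(z)-A(X,\eta).$$
So $\kappa(X)\ne0$ for some $X$. Hence $n=2$, and the two forms $\chi_i(X,\cdot)|_{\mathcal V}$ are independent.

If $z=0$, then $S=0$. The Ricci identity for $\operatorname{Hess}\rho=-c\rho\langle\ ,\ \rangle$ gives $\eta\in\Gamma=\ker A$, and so $\kappa=0$. Therefore $z\ne0$ and $A_{\mathcal H}=S/z$. Now (3) becomes
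$$\sum_i\chi_i(X,V)\theta_i(Y)=-z^{-1}V(z)A(X,Y).$$
As a bilinear form in $(V,Y)$, the right side has rank at most one. This forces $r=1$. By (8), $f$ is a tube of type $(1,2)$.

**The remaining possibilities.** If $A_{\mathcal H}=0$, then (3) and $\chi_1(\mathcal H,\mathcal V)\ne0$ force $r=1$. If $A_{\mathcal V}=zI$ and $r'=1$, then $D_{\mathcal V}\ne0$, and $A(D,D)=0$ gives $z=0$. In both situations $S=0$, and $A$ vanishes on a side $\mathcal J'$ with $\dim E_{\mathcal J'}=1$, while $\dim E_{\mathcal J}=2$.

By (8), $D_{\mathcal J'}$ is basic. If $D_{\mathcal J}$ is basic too, we have (b). Assume it is not.

If $D_{\mathcal J}\subset\ker A$, then Lemma 4 with $\Pi=0$ and $\zeta=0$ gives a vector of $\mathcal J\setminus D_{\mathcal J}$ in $\ker A$. Then $\operatorname{rank}A\le1$, which is false. So $b=A(T,\cdot)\ne0$ for some $T\in D_{\mathcal J}$.

The form $b$ annihilates $\mathcal N$ and $\mathcal J'$. Thus it lies in $\operatorname{span}\{\theta_1,\theta_2\}$ and is proportional to neither $\theta_i$. By (12), both $\phi_i$ lie in this span; for $\chi_i=0$ this is trivial. Using (12) again, $A(\mathcal N,\mathcal N)=0$. So $\alpha(\mathcal N,\mathcal N)=0$, and $\phi$ vanishes on $\mathcal N$.

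For sections $Z_1,Z_2$ of $\mathcal N$, the $\Omega$-component of the Codazzi equation now gives $\alpha_\Omega(\nabla_{Z_1}Z_2,\cdot)=0$. Hence the leaves of $\mathcal N$ are totally geodesic in $\mathbb Q_c^m$. Finally, $A$ restricts to zero on the hyperplane $\mathcal N+\mathcal J'$, so it has rank two. This is (c).

### 5.4. The case $s=2$, $k=3$, $\Xi\ne0$

We use the following observation twice. Let $\xi_1,\xi_2$ be an orthonormal frame of $\Omega$ with $A_{\xi_2}=\pm\theta^2$. Write $\nabla^\perp\xi_2=\omega\otimes\xi_1+\psi\otimes\epsilon$. By (9), the tensor
$$\Sigma=\omega\otimes A_{\xi_1}+\psi\otimes A$$
is totally symmetric on $K=\ker\theta$.

$(\ast)$ *If $A_{\xi_1}|_K$ has rank at least two, and some $T\in K\cap\ker A_{\xi_1}$ has $A(T,T)\ne0$ and $\psi(T)=0$, then $f$ is a composition.*

Indeed, $\Sigma(Z,T,T)=\Sigma(T,Z,T)$ gives $\psi|_K=0$. The rank assumption then gives $\omega|_K=0$, and Lemma 5 applies.

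**Suppose $r=r'=2$.** Lemma 3(b) and (1) give an orthonormal frame with
$$A_{\xi_i}=\sigma_ia_i^2+2a_ib_i+\sigma_i'b_i^2,\qquad\Xi=-\sum_i\delta_i\,a_i^2\otimes b_i^2,\qquad\delta_i=1-\sigma_i\sigma_i'.$$
Here $a_1,a_2$ are independent horizontal forms and $b_1,b_2$ independent vertical ones. We read (11) modulo $I$ in the second factor.

If $\delta_1\delta_2\ne0$, then $b_1^2$ and $b_2^2$ are proportional modulo $I$, so $n=2$. Moreover, $A_{\mathcal H}$ is a combination of $a_1^2$ and $a_2^2$ with both coefficients nonzero, so $\ker A_{\mathcal H}=D_{\mathcal H}$. Lemma 4 with $\Pi=0$ shows that $D_{\mathcal H}$ is basic. So $f$ is a tube of type $(2,2)$.

Otherwise, say $\delta_1\ne0=\delta_2$. Then $A_{\xi_2}=\pm\theta^2$ and
$$A=t\,a_1^2+t'b_1^2+zI,\qquad t\ne0,\qquad S=zA_{\mathcal H}.$$
If $z=0$, then $S=0$, and each of $A,A_{\xi_1},A_{\xi_2}$ has rank at most one on $\mathcal H$ and on $\mathcal V$. This gives $C=0$. So $z\ne0$.

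Choose a horizontal $X\in K$ with $a_1(X)=1$. Choose $Z,T\in K\cap\ker a_1$ with nonzero orthogonal vertical components, $b_1(Z)=1$ and $b_1(T)=0$. This is possible because $\theta$ does not vanish on $\mathcal H\cap\ker a_1$. Then $\Sigma(T,X,Z)=\Sigma(X,T,Z)$ gives $\omega(T)=0$, and $\Sigma(T,X,X)=\Sigma(X,T,X)$ gives $\psi(T)=0$. Since $\delta_1\ne0$, $(\ast)$ applies, a contradiction.

**Suppose $r+r'=3$.** If $D_{\mathcal V}=0$, then $(r,n)=(1,2)$, and (8) gives a tube of type $(1,2)$.

Let $D_{\mathcal V}\ne0$. Putting a vector of $D_{\mathcal V}$ in (11) gives $S=zA_{\mathcal H}$ for some function $z$. Hence
$$A_{\mathcal H}\otimes(A_{\mathcal V}-zI)=-\Xi\ne0 .$$
So $A'=A-zI$ annihilates $D$ and is nonzero on both $\mathcal H$ and $\mathcal V$.

Suppose that some $D_{\mathcal J}$ is not basic. Lemma 4 with $\Pi=0$ gives $e\in\mathcal J\setminus D_{\mathcal J}$ that lies in $\ker A'$ and in the nullity of $C_\Omega$. In particular $\dim E_{\mathcal J}=2$. Since $C_\Omega\ne0$, Lemma 3(c) shows that $\alpha_\Omega(e,\cdot)$ has rank one. Let $\xi_2$ span its image. Then $A_{\xi_2}=\pm\theta^2$, $\theta(e)\ne0$ and $e\in\ker A_{\xi_1}$. As $C_\Omega\neq0$, the form $A_{\xi_1}|_K$ has rank at least two.

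If $z=0$, then $S=0$, and $A,A_{\xi_1},A_{\xi_2}$ again have rank at most one on each side, so $C=0$. If $z\ne0$, then $(\ast)$ applies to any nonzero $T\in D_{\mathcal V}$. Both outcomes are excluded.

So $D_{\mathcal H}$ and $D_{\mathcal V}$ are basic, and $f$ is a tube of type $(1,2)$ or $(2,1)$. The hypotheses of Proposition 7 hold.

This proves the trichotomy. If $k=3$, $n\ge3$ and $S\ne0$, tubes of type other than $(1,1)$ arose only in the last paragraph and in §5.2. Proposition 7 applies in both cases. The proof of Theorem 1 is complete. ∎

## 6. Examples

By Lemma 3(c), a composition always has a nonzero normal vector with semidefinite, possibly zero, shape operator. In Examples 1 and 2 every nonzero normal vector has an indefinite shape operator. So these immersions are nowhere compositions, and they have no degenerate blocks.

**Example 1.** Let $\rho(u)=\sqrt{1+u^2}$ and
$$f(u,v,\omega)=(u\cos v,\ u\sin v,\ v,\ \rho(u)\,\omega)\in\mathbb R^{n+3},\qquad\omega\in\mathbb S^{n-1}.$$
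The induced metric is $(1+\rho'^2)du^2+\rho^2(dv^2+d\omega^2)$, the codimension is two, and $S\ne0$.

The normal $\xi$ of the helicoid spans $\Omega$, and $A_\xi$ is indefinite. Any normal vector not proportional to $\xi$ has nonzero inner product with $(0,\omega)$. Its shape operator therefore has opposite signs on $\partial_u$ and on $T\mathbb S^{n-1}$.

For $n\ge3$ this is an explicit instance of case (iii) of [DT]. It satisfies $\nu_j<p+n-j$ for $j=1,2$, yet it is not a warped product of immersions.

**Example 2.** Let $h\colon M^l\to\mathbb S^{2l+1}\subset\mathbb C^{l+1}$ be Legendrian. The classical Hopf cylinder $f(t,x)=e^{it}h(x)$ immerses $\mathbb R\times M$ isometrically in codimension $l$. Here $\alpha(\partial_t,\partial_t)=0$, and $V\mapsto\alpha(\partial_t,V)=ie^{it}h_*V$ is an isomorphism onto the normal space. So $D=0$. Hence the types $(1,2)$ for $l=2$ and $(1,3)$ for $l=3$ cannot be omitted from Theorem 1.

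Taking $h$ two-dimensional, the map
$$(t,x,\omega)\mapsto(e^{it}h(x),\omega)\in\mathbb S^5\times\mathbb S^{n-2}\subset\mathbb S^{n+4}(\sqrt2)$$
has codimension three and $(r,r')=(1,2)$. So three-dimensional cores occur for arbitrarily large $n$.

**Example 3.** Let $\gamma$ be a unit speed curve in $\mathbb R^p\times\mathbb R^n$ such that $\gamma'$ lies in no linear hyperplane on any interval. Near the curve, define $t(z)$ by $\langle z-\gamma(t),\gamma'(t)\rangle=0$. The tensor $d(\gamma\circ t)$ is symmetric, Codazzi and of rank one. It is therefore the shape operator of a flat hypersurface, with $\nu_1=p+n-1$.

On an open dense set, $D_{\mathcal J}=\mathcal J\cap\gamma'(t)^\perp$ and $t$ varies along both factors. So neither $D_{\mathcal J}$ contains a nonzero basic subbundle. By Proposition 6, every core has dimension $p+n$. Hence the strict inequality $\nu_j<p+n-j$ in Theorem 2 cannot be relaxed.

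## References

[CK] S. S. Chern, N. H. Kuiper, *Some theorems on the isometric imbedding of compact Riemann manifolds in Euclidean space*, Ann. of Math. 56 (1952), 422–430.

[DF] M. Dajczer, L. Florit, *Compositions of isometric immersions in higher codimension*, Manuscripta Math. 105 (2001), 507–517.

[DT1] M. Dajczer, R. Tojeiro, *On compositions of isometric immersions*, J. Differential Geom. 36 (1992), 1–18.

[DT] M. Dajczer, R. Tojeiro, *Isometric immersions in codimension two of warped products into space forms*, Illinois J. Math. 48 (2004), 711–746.

[DV] M. Dajczer, T. Vlachos, *Isometric immersions of warped products*, Proc. Amer. Math. Soc. 141 (2013), 1795–1803.

[Hi] S. Hiepko, *Eine innere Kennzeichnung der verzerrten Produkte*, Math. Ann. 241 (1979), 209–215.

[M1] J. D. Moore, *Isometric immersions of Riemannian products*, J. Differential Geom. 5 (1971), 159–168.

[M2] J. D. Moore, *Submanifolds of constant positive curvature I*, Duke Math. J. 44 (1977), 449–484.

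[N] S. Nölker, *Isometric immersions of warped products*, Differential Geom. Appl. 6 (1996), 1–30.

[T] R. Tojeiro, *Conformal immersions of warped products*, Geom. Dedicata 128 (2007), 17–31.
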